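\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{problem}{Problem}
\newtheorem{obstacle}{Obstacle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\diamond$\par\medskip}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Polynomial-time Recognition of $k$-Steiner Powers:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a \emph{$k$-Steiner power} if its vertices can be placed on distinct nodes of a tree so that adjacency means being at distance at most $k$. It is a \emph{$k$-leaf power} if this can be done using only leaves.
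Ducoffe (\emph{WG'19}) proved that $4$-Steiner powers and $6$-leaf powers can be recognized in polynomial time, and Lafond (\emph{SODA'22}) did the same for $k$-leaf powers, for each fixed $k$. Both proofs are long.
We give a short, elementary and self-contained proof of these results.
Our algorithm works for every $k$, outputs a tree when there is one, and runs in time $2^{\cO(k^5)}n^8$. In particular, both problems are fixed-parameter tractable in $k$.
The main idea is to search only for the \emph{depths} of the vertices, from which a tree can be recovered by computing connected components.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we know which pairs of species are closely related, and that we want an evolutionary tree which accounts for this information.
Nishimura, Ragde and Thilikos~\cite{NRT02} modelled this task as follows: given a graph $G$, find a tree whose leaves are the vertices of $G$, and where two leaves are within distance $k$ exactly when they are adjacent in $G$. The graphs admitting such a tree are the \emph{$k$-leaf powers}.

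Polynomial-time recognition algorithms were found first for $k \leq 4$~\cite{NRT02}, then for $k=5$~\cite{ChK07} and for $k=6$~\cite{Duc19}.
Eppstein and Havvaei~\cite{EpH20} handled every fixed $k$ on graphs of bounded degeneracy.
Lafond~\cite{Laf23} removed this restriction, by pruning redundant parts of the graph. His algorithm takes time $n^{g(k)}$, where $g$ grows like a tower of exponentials, and he left open whether the exponent can be made independent of $k$.
The problem is NP-complete when $k$ is part of the input~\cite{DLN26}.
We prove the following.

\begin{maintheorem}\label{thm:leaf}
Given $k \geq 3$ and an $n$-vertex graph $G$, in time $2^{\cO(k^5)}n^8$ one can decide whether $G$ is a $k$-leaf power, and construct a corresponding tree if it is.
\end{maintheorem}

If the vertices of $G$ may also occupy internal nodes of the tree, one obtains the \emph{$k$-Steiner powers}. These were recognized in polynomial time for $k \leq 2$ in~\cite{LKJ00} and for $k=3$ in~\cite{ChK07}. The case $k=4$ is the main theorem of Ducoffe~\cite{Duc19}. It is a special case of our next result, from which Theorem~\ref{thm:leaf} follows by a standard reduction.

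\begin{maintheorem}\label{thm:steiner}
Given $k \geq 1$ and an $n$-vertex graph $G$, in time $2^{\cO(k^5)}n^8$ one can decide whether $G$ is a $k$-Steiner power, and construct a corresponding tree if it is.
\end{maintheorem}

To our knowledge, fixed-parameter tractability in $k$ alone is new for both problems. Our aim, however, is a simple proof. It relies on no outside result, and on no theory of chordal graphs. We do not claim that the algorithm is practical: the constant in our bound is huge already for $k=4$.

\subsection{Avoiding the difficulties of dynamic programming}\label{sec:difficulties}

The algorithm of~\cite{Duc19} builds a tree piece by piece along a clique-tree of $G$. It has to record how each separator is arranged in the piece built so far, and most of that proof goes into limiting the number of arrangements.

\begin{obstacle}\label{obs:1}
A large clique can be arranged in a tree in exponentially many ways.
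\end{obstacle}

We avoid this by manipulating no partial trees at all. Once the depth of every vertex is prescribed, each edge of $G$ forces its ends to have a common ancestor at a certain depth, and it is best to create only the common ancestors that are forced. So it suffices to look for a labeling of the vertices by integers, subject to conditions of the form ``these two vertices are not connected in that subgraph''. Such conditions are easy to track across a cut with few distinct neighbourhoods.

\begin{obstacle}\label{obs:2}
The tree we are looking for would provide such cuts, but we do not have it.
\end{obstacle}

We avoid this by inserting the vertices one at a time. The tree found before the last insertion provides cuts that are almost as good.

Several of these ingredients are borrowed. Passing from distances to depths of common ancestors is classical in phylogenetics, where it is known as the Farris transform (see~\cite{GrM07}). Our construction of a tree from connected components is single-linkage clustering, and is close to the solution of the ultrametric sandwich problem in~\cite{FKW95}. Depths, taken modulo $k$, are used in~\cite{EpH20} to embed the tree in a graph product. Layerings of vertices and signatures of partial solutions appear in~\cite{Laf23}, where the signatures describe trees. The observation behind our cuts is the one that bounds the clique-width of $k$-leaf powers~\cite{GuW07}. Finally, inserting vertices one at a time is the iterative compression scheme of~\cite{RSV04}. What we add is the characterization in Theorem~\ref{thm:labeling} and the exchange property it allows (Lemma~\ref{lem:exchange}).

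\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the terminology and lists the steps of the algorithm. Section~\ref{sec:labelings} replaces trees by labelings. Sections~\ref{sec:cuts},~\ref{sec:signatures} and~\ref{sec:dp} each carry out one step, and Section~\ref{sec:ccl} mentions two open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For $G=(V,E)$ we write $n := |V|$, $N(v)$ for the set of neighbours of $v$, and $\dist_G$ for the distance in $G$. Two vertices $u,v$ are \emph{true twins} if $N(u) \cup \{u\} = N(v) \cup \{v\}$.

\subsection{Problems considered}

A \emph{$k$-Steiner root} of $G$ is a tree $T$ with $V \subseteq V(T)$ such that, for all distinct $u,v \in V$,
\[ uv \in E \iff \dist_T(u,v) \leq k. \]
The nodes of $T$ in $V$ are \emph{real}, and the others are \emph{Steiner}. The root is a \emph{$k$-leaf root} if $V$ is its set of leaves. Thus $G$ is a $k$-Steiner power (a $k$-leaf power) if it has a $k$-Steiner root (a $k$-leaf root).

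The following known reduction derives Theorem~\ref{thm:leaf} from Theorem~\ref{thm:steiner}, the case $n \leq 2$ being trivial. We include its proof for completeness.

\begin{lemma}[see~\cite{BLS08}]\label{lem:reduction}
Let $k,n \geq 3$, and let $G'$ be obtained from $G$ by keeping one vertex in each class of true twins. Then $G$ has a $k$-leaf root if and only if $G'$ has a $(k-2)$-Steiner root. Given the classes, the former is obtained from the latter in linear time.
\end{lemma}

\begin{proof}
In a $k$-leaf root $T$ of $G$, let $p(v)$ be the neighbour of the leaf $v$. For $u \neq v$ we have $\dist_T(p(u),p(v)) = \dist_T(u,v)-2$, and $p(u)=p(v)$ only if $u,v$ are true twins. So deleting the leaves, and renaming $p(v)$ as $v$ for each $v \in V(G')$, gives a $(k-2)$-Steiner root of $G'$.
Conversely, in such a root, turn each real node into a Steiner node and attach to it the corresponding class of twins as leaves. Then delete Steiner leaves as long as there are any.
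\end{proof}

All the work will go into an auxiliary problem.

\begin{center}
\fbox{\begin{minipage}{.93\linewidth}
\begin{problem}[\textsc{Vertex Insertion}]\
\begin{description}[nosep]
\item[Input:] A connected graph $G$ with $n \geq 2$, a vertex $z$, and a $k$-Steiner root $R$ of $G-z$ with $\cO(kn^2)$ nodes.
\item[Output:] A $k$-Steiner root of $G$ with $\cO(kn^2)$ nodes, or $\bot$ if $G$ is not a $k$-Steiner power.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

The output is not required to resemble $R$ in any way.

\subsection{Outline of the algorithm}\label{sec:outline}

\begin{enumerate}[label=\textbf{S.\arabic*},ref=S.\arabic*,start=0]
\item\label{step-0} (\emph{Reduction to} \textsc{Vertex Insertion}.)
We may assume that the input graph is connected, because roots of its components can be joined by paths of length $k+1$.
Order its vertices as $v_1,\dots,v_n$ so that every prefix induces a connected subgraph.
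Starting from the one-node tree $v_1$, solve \textsc{Vertex Insertion} for the subgraph induced by $v_1,\dots,v_i$ and for $z=v_i$, successively for $i=2,\dots,n$.
If some call returns $\bot$ then we reject. This is correct because a $k$-Steiner root of a graph is also one for each induced subgraph.
Each call consists of the next three steps.
\item\label{step-1} (\emph{Decomposition.}) Use $R$ to assemble $V$ from singletons, by merging sets that interact with their complement in only a few ways.
\item\label{step-2} (\emph{Signatures.}) Classify the labelings of each such set into few classes of interchangeable labelings.
\item\label{step-3} (\emph{Dynamic programming.}) Follow the merges, keeping one labeling per class. If a labeling of $V$ is found, convert it into a root.
\end{enumerate}

From now on, $G=(V,E)$ is connected and $n \geq 2$.

\section{From roots to labelings}\label{sec:labelings}

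In this section we deal with Obstacle~\ref{obs:1}.

\subsection{Good labelings}

A \emph{labeling} of a set $A \subseteq V$ is a map $f : A \to \{0,1,\dots,kn\}$. The reader should think of $f(u)$ as the depth of $u$ in a rooted tree.

\begin{definition}\label{def:slice}
Let $f$ be a labeling of $A$ and let $t$ be an integer, called a \emph{level}.
\begin{itemize}
\item The graph $H^f_t$ has as vertices all $u \in A$ with $f(u) \geq t$. Two of them, $u$ and $v$, are adjacent in $H^f_t$ if
\[ uv \in E \quad\text{and}\quad f(u)+f(v)-2t \geq k-1. \]
\item Two distinct vertices $u,v$ of $H^f_t$ \emph{clash} (at level $t$) if $f(u)=f(v)=t$, or if
\[ uv \notin E \quad\text{and}\quad f(u)+f(v)-2t \leq k. \]
\item The \emph{slice} $G^f_t$ is the subgraph of $H^f_t$ induced by the vertices with label at most $t+2k$.
\end{itemize}
\end{definition}

Informally, the ends of an edge of $H^f_t$ must have the same ancestor at depth $t$, while clashing vertices must not. Note that clashing vertices have their labels in $[t,t+k]$.

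\begin{definition}\label{def:good}
A labeling $f$ of $A$ is \emph{good} if:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:1} $|f(u)-f(v)| \leq k \cdot \dist_G(u,v)$ for all $u,v \in A$;
\item\label{p:2} for every level $t$, no component of $G^f_t$ contains two vertices that clash at level $t$.
\end{enumerate}
\end{definition}

Every restriction of a good labeling is good. When $A=V$, it is enough to check~\ref{p:1} on the edges of $G$.

\subsection{A characterization theorem}

\begin{theorem}\label{thm:labeling}
$G$ is a $k$-Steiner power if and only if $V$ has a good labeling. From a good labeling of $V$, a $k$-Steiner root with $\cO(kn^2)$ nodes can be computed in time $\cO(kn^3)$.
\end{theorem}

\begin{proof}
(\emph{From a root to a labeling.})
Let $T$ be a $k$-Steiner root of $G$, rooted at a real node, and let $f(u)$ be the depth of $u$. Since $\dist_T(u,v) \leq k \cdot \dist_G(u,v)$ for $u,v \in V$, the map $f$ is a labeling and satisfies~\ref{p:1}.
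If $\lambda(u,v)$ denotes the depth of the lowest common ancestor of $u$ and $v$, then
\begin{equation}\label{eq:lca}
\dist_T(u,v) = f(u)+f(v)-2\lambda(u,v).
\end{equation}
For an edge $uv$ of $G^f_t$ this gives $2\lambda(u,v) \geq f(u)+f(v)-k \geq 2t-1$, hence $\lambda(u,v) \geq t$.
The relation $\lambda(u,v) \geq t$ is transitive. So any two distinct vertices $u,v$ in the same component of $G^f_t$ satisfy
\[ 0 < \dist_T(u,v) \leq f(u)+f(v)-2t. \]
This excludes both kinds of clash, and proves~\ref{p:2}.

\medskip
(\emph{From a labeling to a root.})
Let $f$ be a good labeling of $V$. For $u,v \in V$, put $t_{uv} := \lceil (f(u)+f(v)-k)/2 \rceil$. Then
\begin{equation}\label{eq:tuv}
f(u)+f(v)-2t_{uv} \in \{k-1,k\}, \qquad\text{and}\qquad t_{uv} \leq \min\{f(u),f(v)\} \ \text{ if } |f(u)-f(v)| \leq k.
\end{equation}
We first extend~\ref{p:2} from the slices to the graphs $H^f_t$.

\begin{claim}\label{claim:shortcut}
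If $u,v$ are distinct neighbours of $x$ in $G$ and $f(u),f(v) \leq f(x)$, then $uv \in E$.
\end{claim}

\begin{proofclaim}
Let $t := t_{uv}$. By~\ref{p:1}, both $f(u)$ and $f(v)$ lie in $[f(x)-k,f(x)]$. By~\eqref{eq:tuv} they therefore lie in $[t,t+k]$, and so $f(x) \in [t,t+2k]$.
Moreover $f(u)+f(x)-2t \geq f(u)+f(v)-2t \geq k-1$. Hence $ux$ is an edge of $G^f_t$, and by symmetry so is $vx$. By~\ref{p:2}, $u$ and $v$ do not clash at level $t$. As $f(u)+f(v)-2t \leq k$, they are adjacent in $G$.
\end{proofclaim}

\begin{claim}\label{claim:noclash}
No component of $H^f_t$ contains two vertices that clash at level $t$.
\end{claim}

\begin{proofclaim}
Otherwise, let $P$ be a shortest path in $H^f_t$ between two such vertices, and let $x$ have the largest label on $P$. By~\ref{p:2} we have $f(x) > t+2k$, so $x$ is not an end of $P$. Its two neighbours on $P$ are adjacent in $G$ by Claim~\ref{claim:shortcut}, and their labels exceed $t+k$ by~\ref{p:1}. They are thus adjacent in $H^f_t$, contrary to the choice of $P$.
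\end{proofclaim}

We now define $T$. Its nodes are the pairs $(t,C)$, where $-k \leq t \leq kn$ and $C$ is a component of $H^f_t$.
For $t>-k$, the parent of $(t,C)$ is the node $(t-1,C')$ with $C \subseteq C'$. It exists and is unique because $H^f_t$ is a subgraph of $H^f_{t-1}$.
Since $H^f_{-k}=G$ is connected, $T$ is a tree. It has $\cO(kn^2)$ nodes and is computed in time $\cO(kn^3)$.

Identify each $v \in V$ with the node $(f(v),C)$ such that $v \in C$. Two vertices identified with the same node $(t,C)$ would clash at level $t$, so by Claim~\ref{claim:noclash} this identification is injective.
The ancestors of $v$ are exactly the nodes $(t,C)$ with $v \in C$. Therefore~\eqref{eq:lca} holds, where now $\lambda(u,v)$ is the largest $t$ such that $u,v$ are in the same component of $H^f_t$. Let $u \neq v$.
\begin{itemize}
\item Case $uv \in E$. By~\ref{p:1} and~\eqref{eq:tuv}, $uv$ is an edge of $H^f_{t_{uv}}$. So $\lambda(u,v) \geq t_{uv}$, and $\dist_T(u,v) \leq k$.
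\item Case $uv \notin E$. By Claim~\ref{claim:noclash}, $u$ and $v$ do not clash at level $\lambda(u,v)$. So $\dist_T(u,v) > k$.
\end{itemize}
Hence $T$ is a $k$-Steiner root of $G$.
\end{proof}

\section{Step~\ref{step-1}: Construction of the decomposition}\label{sec:cuts}

We turn to Obstacle~\ref{obs:2}. The \emph{boundary} $\partial A$ of a set $A \subseteq V$ consists of the vertices of $A$ that have a neighbour outside $A$.

\begin{definition}\label{def:narrow}
A set $A \subseteq V$ is \emph{narrow} if there are at most $2k+4$ distinct sets $N(u) \setminus A$ with $u \in A$, and $\partial A \subseteq N(x) \cup N(x')$ for some $x,x' \in V$ (possibly equal).
\end{definition}

The set $V$ is trivially narrow. A \emph{merge} replaces two disjoint nonempty sets by their union.

\begin{lemma}\label{lem:merges}
Given a $k$-Steiner root $R$ of $G-z$, one traversal of $R$ yields a sequence of $n-1$ merges that builds $V$ from its singletons and creates only narrow sets.
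\end{lemma}

\begin{proof}
Let $V' := V \setminus \{z\}$. Root $R$ anywhere, and let $V_y$ be the set of real nodes in the subtree rooted at $y$. We build the sets $V_y$ bottom-up. To build $V_y$, start from $\{y\}$ if $y$ is real and from $\emptyset$ otherwise, and add the sets of the children of $y$ one by one. Unions with an empty set are skipped. The last merge is that of $V'$ with $\{z\}$.

Let $A$ be a set created while building $V_y$. Every path in $R$ from $A$ to $V' \setminus A$ contains $y$. So for $u \in A$ and $v \in V' \setminus A$,
\[ uv \in E \iff \dist_R(u,y)+\dist_R(y,v) \leq k. \]
Thus $N(u) \setminus A$ is determined by $\min\{\dist_R(u,y),k+1\}$ and by whether $uz \in E$, which leaves $2(k+2)$ possibilities.
Furthermore, let $x$ be a vertex of $V' \setminus A$ closest to $y$ (or $x := z$ if $A=V'$). A vertex of $A$ with a neighbour in $V' \setminus A$ is adjacent to $x$. Hence $\partial A \subseteq N(x) \cup N(z)$.
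\end{proof}

\section{Step~\ref{step-2}: Deciding which labelings to store}\label{sec:signatures}

Let $f$ be a labeling of $A$. The \emph{type} of $a \in A$ is $\tau_f(a) := (f(a),\, N(a) \setminus A)$. A level $t$ is \emph{active} for $f$ if $G^f_t$ contains a vertex of $\partial A$.

\begin{definition}\label{def:signature}
Let $t$ be active for $f$, and let $a,a'$ be vertices of $G^f_t$ (possibly equal). The triple $(t,\tau_f(a),\tau_f(a'))$ is
\begin{itemize}
\item a \emph{link} of $f$ if $a$ and $a'$ are in the same component of $G^f_t$;
\item a \emph{conflict} of $f$ if, in $G^f_t$, some vertex in the component of $a$ clashes with some vertex in the component of $a'$.
\end{itemize}
The \emph{signature} of $f$ is the pair formed by its set of links and its set of conflicts.
\end{definition}

We show that there are few signatures, and that the signature is all we need to know about a good labeling.

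\begin{lemma}\label{lem:count}
The good labelings of a narrow set $A$ have at most $2^{\cO(k^5)}n^2$ distinct signatures.
\end{lemma}

\begin{proof}
Let $\partial A \subseteq N(x) \cup N(x')$. By~\ref{p:1}, the labels on $A \cap N(x)$ lie in an interval $[p,p+2k]$, and those on $A \cap N(x')$ in an interval $[p',p'+2k]$, for some $p,p' \in \{0,\dots,kn\}$. Every active level is then within $2k$ of $p$ or of $p'$.
Fix $p$ and $p'$, in one of $(kn+1)^2$ ways. This leaves at most $8k+2$ possible active levels $t$, and for each of them at most $(2k+1)(2k+4)$ possible types for a vertex of $G^f_t$. A signature is therefore a pair of subsets of a fixed set of $\cO(k^5)$ triples.
\end{proof}

For labelings $f,g$ of disjoint sets, $f \cup g$ denotes their common extension to the union.

\begin{lemma}\label{lem:exchange}
Let $f,f'$ be good labelings of $A$ with the same signature, and let $g$ be a labeling of $B := V \setminus A$. If $f \cup g$ is good, then so is $f' \cup g$.
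\end{lemma}

\begin{proof}
Note that $g$ is good, as a restriction of $f \cup g$.

(\emph{Proof of Property~\ref{p:1}.})
As $f'$ and $g$ are good, we only need to check the edges $ab$ with $a \in A$ and $b \in B$. The level $t := f'(a)$ is active for $f'$, so $(t,\tau_{f'}(a),\tau_{f'}(a))$ is a link of $f'$, and hence of $f$. Thus some $a^* \in A$ has $\tau_f(a^*)=\tau_{f'}(a)$. Then $a^*b \in E$, and $|f'(a)-g(b)| = |f(a^*)-g(b)| \leq k$.

(\emph{Proof of Property~\ref{p:2}.})
Suppose that $G^{f' \cup g}_t$ has a path $P$ whose ends clash. We shall find a walk in $G^{f \cup g}_t$ whose ends clash, which is a contradiction.
As $f'$ and $g$ are good, $P$ meets both $A$ and $B$. In particular, $t$ is active for $f'$. With $t$ and $g$ fixed, Definition~\ref{def:slice} shows the following.
\begin{itemize}
\item[$(*)$] Whether a vertex $a \in A$ is adjacent in the slice to a given $b \in B$, and whether it clashes with $b$, depend only on the type of $a$.
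\end{itemize}

Call \emph{segments} the maximal subpaths of $P$ inside $A$. They are paths of $G^{f'}_t$. A \emph{substitute} for a segment from $a$ to $a'$ is a path of $G^f_t$ whose first and last vertices have, under $f$, the types $\tau_{f'}(a)$ and $\tau_{f'}(a')$. (Paths with one vertex are allowed.)
Since $f$ and $f'$ have the same links, every segment has a substitute. By $(*)$, replacing every segment by any of its substitutes turns $P$ into a walk of $G^{f \cup g}_t$. It remains to ensure that the ends of this walk clash.
\begin{itemize}
\item Case at most one end of $P$ is in $A$. An end in $B$ is unchanged, and an end in $A$ is replaced by a vertex of the same type. By $(*)$, the ends still clash.
\item Case both ends $u,v$ of $P$ are in $A$. The first segment, from $u$ to some $a$, is different from the last one, from some $a'$ to $v$, because $P$ meets $B$. The triple $(t,\tau_{f'}(a),\tau_{f'}(a'))$ is a conflict of $f'$, and hence of $f$. So $G^f_t$ has clashing vertices $u^*,v^*$, a path from $u^*$ to a vertex of type $\tau_{f'}(a)$, and a path from a vertex of type $\tau_{f'}(a')$ to $v^*$. Use these two paths in place of the first and last segments, and substitutes for all the others. By $(*)$ we again obtain a walk of $G^{f \cup g}_t$, and its ends are $u^*$ and $v^*$. \qedhere
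\end{itemize}
\end{proof}

\section{Step~\ref{step-3}: The dynamic programming}\label{sec:dp}

\begin{theorem}\label{thm:insertion}
\textsc{Vertex Insertion} can be solved in time $2^{\cO(k^5)}n^7$.
\end{theorem}

Step~\ref{step-0} makes fewer than $n$ calls to this problem. So Theorem~\ref{thm:insertion} implies Theorem~\ref{thm:steiner} and, by Lemma~\ref{lem:reduction}, Theorem~\ref{thm:leaf}.

\begin{proof}
We follow the merges of Lemma~\ref{lem:merges}, and compute for each set $A$ a family $\mathcal{F}_A$ of good labelings of $A$.
\begin{itemize}
\item If $A$ is a singleton, then $\mathcal{F}_A$ contains all its $kn+1$ labelings.
\item If $A$ is created by merging $A_1$ and $A_2$, then we form all the labelings $f_1 \cup f_2$ with $f_1 \in \mathcal{F}_{A_1}$ and $f_2 \in \mathcal{F}_{A_2}$. We discard those that are not good, and keep in $\mathcal{F}_A$ one labeling for each remaining signature.
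\end{itemize}
If $\mathcal{F}_V \neq \emptyset$, we convert one of its members into a root by Theorem~\ref{thm:labeling}. Otherwise we return $\bot$.

\medskip\noindent\textbf{Correctness.}
By Theorem~\ref{thm:labeling}, we only have to prove that $\mathcal{F}_V \neq \emptyset$ whenever $V$ has a good labeling. This is the case $A=V$ of the next claim.

\begin{claim}\label{claim:invariant}
For each set $A$ above and each good labeling $h$ of $V$, some good labeling of $V$ agrees with $h$ outside $A$ and with a member of $\mathcal{F}_A$ on $A$.
\end{claim}

\begin{proofclaim}
We use induction along the merges, the claim being trivial for singletons. Let $A$ be created from $A_1$ and $A_2$. Apply the claim to $A_1$ and $h$, and then to $A_2$ and the resulting labeling. We obtain a good labeling $f_1 \cup f_2 \cup g$, where $f_1 \in \mathcal{F}_{A_1}$, $f_2 \in \mathcal{F}_{A_2}$, and $g$ is the restriction of $h$ to $V \setminus A$. Its restriction $f_1 \cup f_2$ is good, so some $f' \in \mathcal{F}_A$ has the same signature. By Lemma~\ref{lem:exchange}, $f' \cup g$ is good.
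\end{proofclaim}

\noindent\textbf{Running time.}
The distances in $G$ are computed once, and the distinct sets $N(u) \setminus A$ are numbered once per merge.
By Lemmas~\ref{lem:merges} and~\ref{lem:count}, every family has at most $2^{\cO(k^5)}n^2$ members. So a merge examines at most $2^{\cO(k^5)}n^4$ labelings.
Under a given labeling each vertex lies in $2k+1$ slices. Hence testing goodness and computing the signature take time $k^{\cO(1)}n^2$. A signature is described by $k^{\cO(1)}$ integers, and duplicates are removed by sorting.
Each of the $n-1$ merges thus takes time $2^{\cO(k^5)}n^6$, which dominates the other operations.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The recognition of $k$-Steiner powers and $k$-leaf powers becomes a routine dynamic programming task once the unknown tree is replaced by the depths of its real nodes. Nothing in the argument is specific to $k=4$.

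We have not optimized the running time, and two questions seem natural. Can the dependence on $k$ be lowered to $2^{\cO(k)}$? Can both problems be solved in linear time for every fixed $k$, as is the case for $3$-Steiner powers~\cite{ChK07}?

\end{document}
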